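\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fom}{\mathfrak{m}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\foc}{\mathfrak{c}}
\newcommand{\length}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}

\begin{document}

\title[Generalized Hilbert-Kunz multiplicity]
{Existence of the generalized Hilbert-Kunz multiplicity over strongly $F$-regular rings}
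\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated module over an $F$-finite local domain of dimension $d$
with test ideal $\tau$. We prove that the sequence
$\length(\tau \cdot H^0_\fom(F^e(M)))/p^{ed}$ converges in $[0,\infty]$.
In particular the generalized Hilbert-Kunz multiplicity of Epstein and Yao, which does not
exist in general, exists in $[0,\infty]$ for every finitely generated module over a strongly
$F$-regular ring. The same holds for relative multiplicities and for higher local cohomology.
The new limits give a numerical characterization of the tight closure of arbitrary submodules.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fom)$ be a Noetherian local ring of dimension $d$ and prime characteristic $p$.
We write $q=p^e$, we denote length by $\length$, and $F^e(M)$ is the base change of a finitely
generated module $M$ along the $e$-th iterate of Frobenius. Thus $F^e(R/I)=R/I^{[q]}$.
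For $M$ of finite length Monsky \cite{monsky} proved that $\length(F^e(M))/q^d$ converges.
The limit is the Hilbert-Kunz multiplicity, and by a theorem of Hochster and Huneke
\cite[Theorem 8.17]{hochsterhuneke} it detects the tight closure of $\fom$-primary ideals.

In order to treat arbitrary ideals, Epstein and Yao \cite{epsteinyao} replaced the length of a module
by the length of its zeroth local cohomology. This leads to the generalized Hilbert-Kunz multiplicity
$$ e_{gHK}(M) = \lim_{e \ra \infty} \frac{\length(H^0_\fom(F^e(M)))}{q^d} $$
and, for finitely generated modules $L \subseteq M \subseteq N$, to the relative multiplicity
$$ \lim_{e \ra \infty} \frac{\length(H^0_\fom(M^{[q]}_N/L^{[q]}_N))}{q^d} \, , $$
where $M^{[q]}_N$ is the image of $F^e(M)$ in $F^e(N)$.
They worked with upper and lower limits, and the existence of the limits themselves was left open.

Dao and Smirnov \cite{daosmirnov} proved that $e_{gHK}(M)$ exists over excellent equidimensional
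rings with an isolated singularity, and Brenner and Caminata \cite{brennercaminata} computed it for
graded modules over two-dimensional normal standard-graded domains. Vraciu \cite{vraciu} and Hern\'andez and Jeffries
\cite{hernandezjeffries} obtained the existence under linear bounds on the powers of $\fom$ which
annihilate the local cohomology of Frobenius powers (condition (LC)). Over a strongly $F$-regular
ring of finite $F$-representation type it follows from the convergence of the multiplicities of the
Frobenius summands \cite{smithvandenbergh}.
On the other hand, it has just been shown that the limit does not exist in general.
By \cite[Proposition 5.5]{asymptotic} there are $F$-finite normal Gorenstein local domains with a prime
ideal $P$ for which the lower and the upper limit for $R/P$ are positive, finite and different.

Two questions remain after these examples. Does the limit exist when the singularities are mild,
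without being isolated? And is there a convergent substitute over an arbitrary domain?
We answer both questions positively. All limits in this paper are taken in $[0,\infty]$, and we do
not claim that they are always finite. Our first result is the following
(see Theorem \ref{fregular}); $s(R)>0$ denotes the $F$-signature.

\begin{theoremintro}
\label{fregularintro}
Let $R$ be an $F$-finite strongly $F$-regular local ring of dimension $d$.
Then $e_{gHK}(M)$ exists for every finitely generated $R$-module $M$, and for every $e$ we have
$$ s(R) \cdot \frac{\length(H^0_\fom(F^e(M)))}{q^d} \leq e_{gHK}(M) \, .$$
The same statements hold for the relative multiplicities, and with $H^i_\fom$ instead of $H^0_\fom$.
\end{theoremintro}

There is no assumption here on the module, on the singular locus or on the representation type, and
(LC) is not assumed. The theorem applies for instance to the $F$-regular hypersurfaces of Singh and
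Swanson \cite{singhswanson}, over which the Frobenius powers of one ideal have infinitely many
associated primes.

A ring is strongly $F$-regular exactly if its (big) test ideal $\tau$ is the unit ideal.
So the convergence in Theorem \ref{fregularintro} is a case of the following statement, which says that
multiplication by $\tau$ removes all oscillation
(see Theorem \ref{corrected} and Proposition \ref{iterated}).

\begin{theoremintro}
\label{correctedintro}
Let $R$ be an $F$-finite reduced equidimensional local ring of dimension $d$
and let $M$ be a finitely generated $R$-module. Then the limit
$$ e_\tau(M) = \lim_{e \ra \infty} \frac{\length(\tau \cdot H^0_\fom(F^e(M)))}{q^d} $$
exists. It does not change if $\tau$ is replaced by any smaller ideal which contains a nonzerodivisor.
Moreover
$$ e_\tau(M) = \lim_{n \ra \infty} \, \lim_{e \ra \infty}
\frac{\length\big(\im(H^0_\fom(F^e(M)) \ra F^e(M/\fom^nM))\big)}{q^d} \, .$$
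\end{theoremintro}

If the two limits in the last formula are taken in the opposite order, one gets the definition of
$e_{gHK}(M)$. For $M$ of finite length $e_\tau(M)$ is the usual Hilbert-Kunz multiplicity.

In the same way we obtain a limit $e_\tau(L,M;N)$ from the modules
$\tau \cdot H^0_\fom(M^{[q]}_N/L^{[q]}_N)$. Epstein and Yao showed that the vanishing of their lower
relative multiplicities at all primes is sufficient for $M$ to lie in the tight closure $L^*_N$.
Our limit is at most their lower limit, and its vanishing is both necessary and sufficient
(see Theorem \ref{criterion}).

\begin{theoremintro}
\label{criterionintro}
Let $R$ be an $F$-finite domain and let $L \subseteq M \subseteq N$ be finitely generated $R$-modules.
Then $M \subseteq L^*_N$ if and only if $e_\tau(L_\fop,M_\fop;N_\fop)=0$ for all prime ideals $\fop$.
\end{theoremintro}

The proofs use very little about local cohomology. What matters is that $H^0_\fom(F^e(M))$ is the
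value at $R^{1/q}$ of the additive functor $X \mapsto H^0_\fom(M \otimes_R X)$, and we deduce
everything from a statement about such functors (see Theorem \ref{limittheorem}).

\begin{theoremintro}
\label{functorintro}
Let $R$ be as in Theorem \ref{correctedintro} and let $G$ be an additive covariant functor on finitely
generated $R$-modules such that all $G(R^{1/q})$ are $\fom$-power torsion. Then
$\length_{R^{1/q}}(\tau^{1/q} \cdot G(R^{1/q}))/q^d$ converges.
\end{theoremintro}

The comparison of $R^{1/q}$ with a free module up to one fixed multiplier comes from the construction
of test elements by Hochster and Huneke \cite[Section 6]{hochsterhuneke}. The use of such comparisons
to prove convergence, and of maps $R^{1/q} \ra R$ to bound the limit from below, follows Monsky
\cite{monsky} and Polstra and Tucker \cite{polstratucker}. Their estimates need modules with a
bounded number of generators which are annihilated by $J^{[q]}$ for a fixed $\fom$-primary ideal $J$.
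Neither property is available for $H^0_\fom(F^e(M))$. We apply the estimates only to the submodules
generated by a fixed submodule of finite length (Section \ref{weightsection}). The remaining part is
controlled by an inequality without error term, together with Lemma \ref{smallweight}
(Section \ref{functorsection}).

\section{The weight of a submodule of finite length}
\label{weightsection}

All rings are Noetherian of characteristic $p$ and $F$-finite. For a reduced ring $R$ we denote by
$R^\circ$ the set of nonzerodivisors and we put $R_e=R^{1/q}$. These are finitely generated
$R$-modules, $R=R_0 \subseteq R_1 \subseteq \ldots$, and $x \mapsto x^q$ is a ring isomorphism
$R_e \ra R$. We always write $q=p^e$ and $q'=p^{e'}$.

We use the following facts about the test ideal, see \cite{haratakagi} and \cite{schwedetucker}.
Among the ideals $J$ which meet $R^\circ$ and satisfy $\varphi(J^{1/q}) \subseteq J$ for all $e$ and all
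$\varphi \in \Hom_R(R_e,R)$ there is a smallest one, $\tau=\tau(R)$. Its formation commutes with
localization, and $\tau=R$ if and only if $R$ is strongly $F$-regular. Every
$c \in \tau \cap R^\circ$ is a test element: if $L \subseteq M \subseteq N$ are finitely generated
and $M \subseteq L^*_N$, then $cM^{[q]}_N \subseteq L^{[q]}_N$ for all $q$.

In this section and the next, $(R,\fom,k)$ is reduced, local and equidimensional of dimension $d$,
unless we say otherwise. Set $\delta=[k:k^p]\,p^d$. By Kunz \cite[Proposition 2.3]{kunz} the residue field $K$
at any minimal prime satisfies $[K:K^p]=\delta$. Hence $R_f$ becomes free of rank $\delta^f$ over the total
ring of fractions. For an $R_e$-module $H$ we define the normalized length
$$ |H|_e = \length_{R_e}(H)/q^d \in [0,\infty] \, .$$
The residue field of $R_{e+f}$ has degree $[k:k^p]^f$ over that of $R_e$, and so
\begin{equation}
\label{restriction}
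|H|_e = \delta^f \, |H|_{e+f} \quad \mbox{for every $R_{e+f}$-module $H$.}
\end{equation}

\begin{definition}
An element $c \in R^\circ$ is called a conductor if for every $f \geq 0$ there is a free
$R$-submodule $P_f \subseteq R_f$ with $cR_f \subseteq P_f$.
\end{definition}

The module $P_f$ has necessarily rank $\delta^f$. The product of a conductor with an element of
$R^\circ$ is again a conductor. The next lemma is a variant of \cite[Lemma 6.5]{hochsterhuneke}.

\begin{lemma}
\label{conductor}
Let $R$ be as above, or let $R$ be a domain which is not necessarily local.
Then $R$ has a conductor which belongs to $\tau$. In the second case this element is also a conductor
of every localization $R_\fop$.
\end{lemma}

\begin{proof}
In both cases $R_1$ becomes free over the total ring of fractions. So there are $R$-linearly
independent elements $b_1, \ldots, b_n \in R_1$ and $a \in R^\circ$ with
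$aR_1 \subseteq \bigoplus_i Rb_i$. Taking $p^f$-th roots we see that the elements $b_i^{1/p^f}$ are linearly
independent over $R_f$ and that
$$ a^{1/p^f} R_{f+1} \subseteq \bigoplus_i R_f \, b_i^{1/p^f} \, .$$
Define free $R$-modules by $P_0=R$ and $P_{f+1}= \bigoplus_i P_f \, b_i^{1/p^f}$. Induction gives
$$ a^{1+1/p+ \ldots +1/p^{f-1}} R_f \subseteq P_f \, .$$
The exponent is smaller than $2$, hence $a^2R_f \subseteq P_f$. Now multiply $a^2$ by an element of
$\tau \cap R^\circ$. The last statement follows by localizing $P_f$.
\end{proof}

By a functor we mean from now on an additive covariant functor $G$ from finitely generated
$R$-modules to abelian groups. No exactness is assumed. If $X$ is a finitely generated $R_e$-module,
then the elements of $R_e$ act on $X$ by $R$-linear maps. In this way $G(X)$ becomes an $R_e$-module,
and $G$ sends $R_e$-linear maps to $R_e$-linear maps. In particular
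$$ G_e = G(R_e) $$
is an $R_e$-module, and the inclusion $R_e \subseteq R_{e'}$ induces an $R_e$-linear map
$G_e \ra G_{e'}$ for $e' \geq e$. For an $R_e$-submodule $H \subseteq G_e$ we denote by
$$ H_{e'} \subseteq G_{e'} $$
the $R_{e'}$-submodule generated by the image of $H$. Note that $(H_{e'})_{e''}=H_{e''}$.

\begin{lemma}
\label{comparison}
Let $t \in R$ and $b \in R_f$. Suppose that there are $R$-linear maps $\alpha: R^n \ra R_f$ and
$\beta: R_f \ra R^n$ such that $\beta \circ \alpha$ is multiplication by $t$ and
$\alpha(R^n) \subseteq bR_f$. Then for every functor $G$ and every submodule $H \subseteq G_e$ we have
$$ n \, |t^{1/q}H|_e \leq \delta^f \, |b^{1/q}H_{e+f}|_{e+f} \, .$$
In particular, if $c$ is a conductor, then
\begin{equation}
\label{noerror}
|c^{1/q}H|_e \leq |H_{e'}|_{e'} \quad \mbox{for all } e' \geq e \, .
\end{equation}
\end{lemma}

\begin{proof}
Let $u_1, \ldots, u_n \in bR_f$ be the images of the standard basis under $\alpha$. Taking $q$-th roots we get
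$R_e$-linear maps
$$ R_e^n \stackrel{\alpha'}{\lra} R_{e+f} \stackrel{\beta'}{\lra} R_e^n \, , \qquad
\alpha'(x_1, \ldots, x_n)= \sum_i u_i^{1/q}x_i \, , $$
whose composition is multiplication by $t^{1/q}$. Since $G$ is additive, $G(R_e^n)=G_e^n$, and
$G(\alpha')$ sends $(h_1, \ldots, h_n)$ to $\sum_i u_i^{1/q}\bar{h}_i$, where $\bar{h}_i$ is the
image of $h_i$ in $G_{e+f}$. Thus $G(\alpha')$ maps $H^n$ into $b^{1/q}H_{e+f}$. It follows that the
image of $b^{1/q}H_{e+f}$ under the $R_e$-linear map $G(\beta')$ contains $(t^{1/q}H)^n$. Therefore
$n\,|t^{1/q}H|_e \leq |b^{1/q}H_{e+f}|_e$, and we apply (\ref{restriction}).

For the last statement put $f=e'-e$, $n=\delta^f$, $t=c$ and $b=1$. Take for $\alpha$ the inclusion
$P_f \subseteq R_f$ and for $\beta: R_f \ra P_f$ the multiplication by $c$.
\end{proof}

\begin{lemma}
\label{smallcokernel}
Let $H \subseteq G_{e_0}$ be a submodule of finite length and let $a \in R^\circ$.
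Then there is a constant $C$ such that for all $e' \geq e_0$ and all $e \leq e'$ we have
$$ |H_{e'}|_{e'} \leq C \quad \mbox{and} \quad |H_{e'}/a^{1/q}H_{e'}|_{e'} \leq C/q \, .$$
\end{lemma}

\begin{proof}
Suppose that $H$ is generated by $r$ elements and annihilated by $J=\fom^n$, $n \geq 1$. Then $H_{e'}$ is a
quotient of $(R_{e'}/JR_{e'})^r$. The isomorphism $R_{e'} \cong R$ takes $JR_{e'}$ to $J^{[q']}$ and
$a^{1/q}$ to $a^{q'/q}$. The first bound follows, because $\length(R/J^{[q']})=O(q'^{\,d})$.
Filtering by the powers of $a$ we get
$$ \length_{R_{e'}}(H_{e'}/a^{1/q}H_{e'}) \leq r \, \length\big(R/(J^{[q']},a^{q'/q})\big)
\leq r \, \frac{q'}{q} \, \length\big(R/(J^{[q']},a)\big) \, .$$
The ring $R/(a)$ is zero or has dimension $d-1$. Hence the last length is $O(q'^{\,d-1})$, which gives
the second bound.
\end{proof}

Recall that the $F$-signature is $s(R)=\lim_f a_f/\delta^f$, where $a_f$ is the largest rank of a free
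direct summand of the $R$-module $R_f$. This limit exists \cite{tucker}, and it is positive if and only
if $R$ is strongly $F$-regular \cite{aberbachleuschke}.

\begin{proposition}
\label{weight}
Let $G$ be a functor and let $H \subseteq G_e$ be a submodule of finite length. Then the limit
$$ w(H) = \lim_{e' \ra \infty} |H_{e'}|_{e'} $$
exists and is finite. We call it the weight of $H$. It has the following properties.

\begin{enumerate}

\item
$w(H_{e'})=w(H)$ for $e' \geq e$.

\item
$w(H)=\lim_{e'} |a^{1/q'}H_{e'}|_{e'}$ for every $a \in R^\circ$.

\item
$|c^{1/q}H|_e \leq w(H)$ for every conductor $c$.

\item
For every $t \in \tau$ there is a constant $C_t$, independent of $G$, $e$ and $H$, such that
$|t^{1/q}H|_e \leq C_t \, w(H)$.

\item
$s(R) \, |H|_e \leq w(H)$.

\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{smallcokernel} the sequence $|H_{e'}|_{e'}$ is bounded, and for $a \in R^\circ$ we have
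\begin{equation}
\label{almost}
0 \leq |H_{e'}|_{e'} - |a^{1/q'}H_{e'}|_{e'} \leq C/q' \, .
\end{equation}
Take for $a$ a conductor and apply (\ref{noerror}) to $H_{e'}$. This gives
$$ |H_{e'}|_{e'} - C/q' \leq |H_{e''}|_{e''} \quad \mbox{for all } e'' \geq e' \, .$$
So the upper limit of the sequence is at most its lower limit, and $w(H)$ exists.
Now (i) is immediate, (ii) follows from (\ref{almost}), and (iii) follows from (\ref{noerror}).

(iv). Fix a conductor $c$. The ideal
$$ J= \sum_{f \geq 0} \ \sum_{\varphi \in \Hom_R(R_f,R)} \varphi(c^{1/p^f}R_f) $$
contains $c$. It satisfies $\psi(J^{1/p^g}) \subseteq J$ for all $\psi \in \Hom_R(R_g,R)$, because
$\psi \circ \varphi^{1/p^g}$ belongs to $\Hom_R(R_{f+g},R)$. Hence $\tau \subseteq J$. After composing
the maps $\varphi$ with multiplications we can therefore write
$$ t = t_1+ \ldots +t_r \, , \qquad t_i=\varphi_i(c^{1/p^{f_i}}) \, , \qquad
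\varphi_i \in \Hom_R(R_{f_i},R) \, .$$
Apply Lemma \ref{comparison} with $n=1$, $\alpha(1)=b=c^{1/p^{f_i}}$ and $\beta=\varphi_i$. Then
use (iii) for $H_{e+f_i}$, and (i). We obtain
$$ |t_i^{1/q}H|_e \leq \delta^{f_i} \, |c^{1/p^{e+f_i}}H_{e+f_i}|_{e+f_i} \leq \delta^{f_i} \, w(H) \, .$$
Since $t^{1/q}H \subseteq \sum_i t_i^{1/q}H$, we may take $C_t=\sum_i \delta^{f_i}$.

(v). Lemma \ref{comparison}, applied to a split injection $R^{a_f} \ra R_f$ with $t=b=1$, gives
$(a_f/\delta^f)\,|H|_e \leq |H_{e+f}|_{e+f}$. Let $f$ tend to infinity.
\end{proof}

\begin{remark}
The weight is a relative of the normalized length of Faltings \cite{faltings} and of the volume of a
$p$-family of ideals in \cite{hernandezjeffries}. For the functor $G(X)=X/IX$ and $H=J/I \subseteq G_0$,
where $I \subseteq J$ are $\fom$-primary, it is the difference $e_{HK}(I)-e_{HK}(J)$.
\end{remark}

\section{A limit theorem for additive functors}
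\label{functorsection}

We call $G$ a torsion functor if for all $e$ every element of $G_e$ is annihilated by some power of
$\fom$. The power may depend on $e$ and on the element, and $G_e$ need not be finitely generated.
Every submodule $U \subseteq G_e$ is then the directed union of its submodules of finite length. So
for $x \in R_e$ we have
\begin{equation}
\label{union}
|xU|_e = \sup \{ \, |xH|_e : H \subseteq U \mbox{ of finite length} \} \, .
\end{equation}

\begin{definition}
The multiplicity of a torsion functor $G$ is
$$ \mult(G) = \sup \{ \, w(H) : e \geq 0, \ H \subseteq G_e \mbox{ of finite length} \} \in [0,\infty] \, .$$
\end{definition}

\begin{proposition}
\label{conductorlimit}
Let $G$ be a torsion functor.

\begin{enumerate}

\item
For every $a \in R^\circ$ we have $\liminf_e |a^{1/q}G_e|_e \geq \mult(G)$.

\item
For every conductor $c$ we have
$$ \mult(G) = \sup_e |c^{1/q}G_e|_e = \lim_{e \ra \infty} |c^{1/q}G_e|_e \, .$$

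\end{enumerate}
\end{proposition}

\begin{proof}
(i). Let $H \subseteq G_{e_0}$ have finite length. For $e \geq e_0$ we have
$|a^{1/q}G_e|_e \geq |a^{1/q}H_e|_e$, and the right hand side tends to $w(H)$ by Proposition
\ref{weight}(ii).

(ii). Proposition \ref{weight}(iii) and (\ref{union}) give $|c^{1/q}G_e|_e \leq \mult(G)$ for every $e$.
Together with (i) this proves both equalities.
\end{proof}

In order to pass from a conductor to the whole test ideal we have to bound the kernel of the
multiplication by $c^{1/q}$ on $G_e$. We have no direct bound for its length, but the following lemma
bounds its weight.

\begin{lemma}
\label{smallweight}
Let $G$ be a torsion functor with $\mult(G)< \infty$ and let $a \in R^\circ$. Set
$$ \varepsilon_e = \sup \{ \, w(K) : K \subseteq G_e \mbox{ of finite length}, \ a^{1/q}K=0 \} \, .$$
Then $\varepsilon_e \ra 0$ for $e \ra \infty$.
\end{lemma}

\begin{proof}
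Given $\varepsilon>0$, choose $H \subseteq G_{e_0}$ of finite length with $w(H) \geq \mult(G)-\varepsilon$.
Let $C$ be the constant of Lemma \ref{smallcokernel} for $H$ and $a$. Let $e \geq e_0$ and let
$K \subseteq G_e$ be a submodule of finite length with $a^{1/q}K=0$. For $e' \geq e$ we have
$$ |K_{e'}|_{e'} = |K_{e'}+H_{e'}|_{e'} - |H_{e'}|_{e'} + |K_{e'} \cap H_{e'}|_{e'} \, .$$
The element $a^{1/q}$ annihilates $K_{e'}$, so $K_{e'} \cap H_{e'}$ lies in the kernel of
$a^{1/q}$ on $H_{e'}$. Since $H_{e'}$ has finite length, this kernel has the same length as the
cokernel. Hence the last summand is at most $C/q$, uniformly in $e'$.
Moreover $K_{e'}+H_{e'}=(K+H_e)_{e'}$. For $e' \ra \infty$ we get
$$ w(K) \leq w(K+H_e) - w(H) + C/q \leq \mult(G)-w(H)+C/q \leq \varepsilon + C/q \, .$$
As $C$ depends neither on $K$ nor on $e$, it follows that $\limsup_e \varepsilon_e \leq \varepsilon$.
\end{proof}

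\begin{theorem}
\label{limittheorem}
Let $R$ be an $F$-finite reduced equidimensional local ring and let $G$ be a torsion functor.
Then for every ideal $\foc \subseteq \tau$ which meets $R^\circ$ we have
$$ \lim_{e \ra \infty} |\foc^{1/q}G_e|_e = \mult(G) \, .$$
\end{theorem}

\begin{proof}
By Proposition \ref{conductorlimit}(i) the lower limit is at least $\mult(G)$. So we may assume that
$\mult(G)<\infty$, and it is enough to show that $\limsup_e |\tau^{1/q}G_e|_e \leq \mult(G)$.
Fix a conductor $c$.

We first consider a single element $t \in \tau \cap R^\circ$. Let $U \subseteq G_e$ be the kernel of the
multiplication by $(ct)^{1/q}$. There is an exact sequence
$$ 0 \lra t^{1/q}U \lra t^{1/q}G_e \stackrel{c^{1/q}}{\lra} (ct)^{1/q}G_e \lra 0 \, .$$
By (\ref{union}) and Proposition \ref{weight}(iv) we have $|t^{1/q}U|_e \leq C_t \, \varepsilon_e$, where
$\varepsilon_e$ is the number of Lemma \ref{smallweight} for $a=ct$. This tends to $0$.
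The element $ct$ is a conductor, so $|(ct)^{1/q}G_e|_e$ tends to $\mult(G)$ by Proposition
\ref{conductorlimit}(ii). Therefore
\begin{equation}
\label{oneelement}
\lim_{e \ra \infty} |t^{1/q}G_e|_e = \mult(G) \, .
\end{equation}

The ideal $\tau$ is contained in the union of the minimal primes and of the ideal generated by
$\tau \cap R^\circ$, and it lies in no minimal prime. By prime avoidance it has generators
$t_1, \ldots, t_r \in R^\circ$. The element $u=ct_1 \cdots t_r$ is a conductor, and $u^{1/q}G_e$ is contained
in each $t_i^{1/q}G_e$. The module $\tau^{1/q}G_e/u^{1/q}G_e$ is the sum of the submodules
$t_i^{1/q}G_e/u^{1/q}G_e$. Since $|u^{1/q}G_e|_e \leq \mult(G)$ is finite, we obtain
$$ |\tau^{1/q}G_e|_e \leq |u^{1/q}G_e|_e + \sum_{i=1}^r \big( |t_i^{1/q}G_e|_e - |u^{1/q}G_e|_e \big) \, .$$
By (\ref{oneelement}) and Proposition \ref{conductorlimit}(ii) the right hand side tends to $\mult(G)$.
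\end{proof}

\begin{corollary}
\label{fregularfunctor}
Let $R$ be an $F$-finite strongly $F$-regular local ring and let $G$ be a torsion functor.
Then $|G_e|_e$ converges to $\mult(G)$, and $s(R)\,|G_e|_e \leq \mult(G)$ for every $e$.
\end{corollary}

\begin{proof}
The ring is a domain and $\tau=R$, so we may take $\foc=R$ in Theorem \ref{limittheorem}.
The inequality follows from Proposition \ref{weight}(v) and (\ref{union}).
\end{proof}

We need two further properties of the multiplicity.

\begin{proposition}
\label{properties}
Let $G'$, $G$ and $G''$ be torsion functors.

\begin{enumerate}

\item
If $0 \ra G' \ra G \ra G'' \ra 0$ is an exact sequence of functors, then
$\mult(G)=\mult(G')+\mult(G'')$.

\item
Suppose that there is an $R$-module $N$ of finite length such that every $G_e$ is isomorphic to a
subquotient of the $R_e$-module $N \otimes_R R_e$. Then $\mult(G)$ is finite and $|G_e|_e$ converges to $\mult(G)$.

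\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ be a conductor and write $x=c^{1/q}$.

(i). Put $V=xG_e \cap G'_e$. Then $xG_e/V \cong xG''_e$ and $xG'_e \subseteq V$. Furthermore $x^2G_e/xV$
is a quotient of $xG_e/V$, and $xV \subseteq xG'_e$. Thus
$$ |x^2G_e|_e \leq |xG'_e|_e + |xG''_e|_e \leq |xG_e|_e \, .$$
Both $c$ and $c^2$ are conductors, so the claim follows from Proposition \ref{conductorlimit}(ii).

(ii). Put $U=N \otimes_R R_e$ and let $G_e$ be a quotient of $A \subseteq U$. Then
$$ |G_e/xG_e|_e \leq |A/xA|_e = |(0:_A x)|_e \leq |(0:_U x)|_e = |U/xU|_e \, .$$
Apply Lemma \ref{smallcokernel} to the functor $N \otimes_R -$ with $e_0=0$ and $H=N$. It shows that
$|U|_e$ is bounded and that $|U/xU|_e$ tends to $0$. Now use Proposition \ref{conductorlimit}(ii).
\end{proof}

\section{Generalized Hilbert-Kunz multiplicity and tight closure}

We return to modules. Let $L \subseteq M \subseteq N$ be finitely generated $R$-modules and consider the
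additive functor
$$ Z(X) = \im \big( M \otimes_R X \lra (N/L) \otimes_R X \big) \, .$$
For every $i \geq 0$ the composition $G=H^i_\fom \circ Z$ is a torsion functor.
The ring isomorphism $R_e \cong R$ identifies $N \otimes_R R_e$ with $F^e(N)$, and hence $Z(R_e)$ with
$$ Z_e = M^{[q]}_N/L^{[q]}_N \, .$$
The radical of $\fom R_e$ is the maximal ideal of $R_e$, so $G_e$ is identified with $H^i_\fom(Z_e)$.
The action of $a^{1/q}$ on $G_e$ corresponds to the action of $a$ on $H^i_\fom(Z_e)$. Therefore
\begin{equation}
\label{translation}
|\foc^{1/q}G_e|_e = \length(\foc \cdot H^i_\fom(Z_e))/q^d
\end{equation}
for every ideal $\foc \subseteq R$. For $L=0$ and $M=N$ we have $Z_e=F^e(M)$.

\begin{theorem}
\label{corrected}
Let $R$ be an $F$-finite reduced equidimensional local ring of dimension $d$, let
$L \subseteq M \subseteq N$ be finitely generated $R$-modules and let $i \geq 0$.
Let $\foc \subseteq \tau$ be an ideal which contains a nonzerodivisor. Then the limit
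$$ \lim_{e \ra \infty} \frac{\length\big(\foc \cdot H^i_\fom(M^{[q]}_N/L^{[q]}_N)\big)}{q^d} $$
exists in $[0,\infty]$ and does not depend on $\foc$. If $\foc$ is generated by a conductor, then
the limit is the supremum of the sequence.
\end{theorem}

\begin{proof}
By (\ref{translation}) and Theorem \ref{limittheorem} the limit is $\mult(H^i_\fom \circ Z)$. The last
statement is Proposition \ref{conductorlimit}(ii).
\end{proof}

\begin{definition}
For $i=0$ we denote the limit in Theorem \ref{corrected} by $e_\tau(L,M;N)$, and we set
$e_\tau(M)=e_\tau(0,M;M)$.
\end{definition}

\begin{theorem}
\label{fregular}
Let $R$ be an $F$-finite strongly $F$-regular local ring of dimension $d$, let
$L \subseteq M \subseteq N$ be finitely generated $R$-modules and let $i \geq 0$. Then the sequence
$$ h_e = \length\big(H^i_\fom(M^{[q]}_N/L^{[q]}_N)\big)/q^d $$
converges to some $h \in [0,\infty]$, and $s(R)\,h_e \leq h$ for all $e$.
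In particular $e_{gHK}(M)$ exists and equals $e_\tau(M)$.
\end{theorem}

\begin{proof}
Apply Corollary \ref{fregularfunctor} to $H^i_\fom \circ Z$ and use (\ref{translation}) with $\foc=R$.
\end{proof}

\begin{remark}
Over a strongly $F$-regular ring it follows that $e_{gHK}(M)=0$ if and only if $H^0_\fom(F^e(M))=0$ for
all $e$. It also follows that a bound $\length(H^0_\fom(F^e(M))) \leq Cq^d$ for infinitely many $e$
implies the same bound, with $C/s(R)$ instead of $C$, for all $e$.

Over a general ring as in Theorem \ref{corrected}, suppose that $e_\tau(M)$ is finite and let
$t \in \tau \cap R^\circ$. With $H=H^0_\fom(F^e(M))$ we have
$$ \length(H) = e_\tau(M)\,q^d + \length(0:_H t) + o(q^d) \, .$$
So in the examples of \cite[Proposition 5.5]{asymptotic} the whole oscillation takes place in the
submodule annihilated by $t$, for every choice of $t$.
\end{remark}

The next proposition describes $e_\tau(M)$ without reference to the test ideal.

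\begin{proposition}
\label{iterated}
Let $R$ be as in Theorem \ref{corrected} and let $M$ be a finitely generated $R$-module. Let $h(n,e)$ be
the length of the image of $H^0_\fom(F^e(M))$ in $F^e(M/\fom^nM)$. Then $\lim_e h(n,e)/q^d$ exists and is
finite for every $n$, and
$$ e_\tau(M) = \lim_{n \ra \infty} \, \lim_{e \ra \infty} h(n,e)/q^d \, .$$
\end{proposition}

\begin{proof}
Let $G(X)=H^0_\fom(M \otimes_R X)$ and let $G^{(n)}(X)$ be the image of $G(X)$ in $(M/\fom^nM) \otimes_R X$.
By Proposition \ref{properties}(ii) the numbers $h(n,e)/q^d=|G^{(n)}_e|_e$ converge to the finite
number $\mult(G^{(n)})$. Since $G^{(n)}$ is a quotient of $G$, Proposition \ref{properties}(i) gives
$\mult(G^{(n)}) \leq \mult(G)$.

Now fix $e$ and a conductor $c$. The kernels of the maps $G_e \ra G^{(n)}_e$ form a descending chain in
a module of finite length, and their intersection is zero by Krull's intersection theorem. So
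$G^{(n)}_e \cong G_e$ for large $n$. For these $n$, Proposition \ref{conductorlimit}(ii) gives
$\mult(G^{(n)}) \geq |c^{1/q}G_e|_e$. Taking the supremum over $e$ we get
$\liminf_n \mult(G^{(n)}) \geq \mult(G)=e_\tau(M)$.
\end{proof}

In particular $e_{gHK}(M)$ exists and equals $e_\tau(M)$ whenever there is an $n$ such that
$H^0_\fom(F^e(M))$ injects into $F^e(M/\fom^nM)$ for all $e$. This includes the modules of finite length.

We turn to tight closure. Recall that $M \subseteq L^*_N$ holds if and only if some element of
$R^\circ$ annihilates $Z_e=M^{[q]}_N/L^{[q]}_N$ for all large $e$. The formation of $Z_e$ commutes with
localization. In the following theorem $e_\tau(L_\fop,M_\fop;N_\fop)$ is computed over the local ring $R_\fop$.

\begin{theorem}
\label{criterion}
Let $R$ be an $F$-finite domain and let $L \subseteq M \subseteq N$ be finitely generated $R$-modules.
Then $M \subseteq L^*_N$ if and only if $e_\tau(L_\fop,M_\fop;N_\fop)=0$ for all prime ideals $\fop$.
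\end{theorem}

\begin{proof}
Choose a conductor $c \in \tau(R)$ as in Lemma \ref{conductor}. It is a test element of $R$. For every
$\fop$ it is a conductor of $R_\fop$ which lies in $\tau(R_\fop)$, and hence a test element of $R_\fop$.
By the last statement of Theorem \ref{corrected}, the equation $e_\tau(L_\fop,M_\fop;N_\fop)=0$ is
equivalent to
\begin{equation}
\label{killed}
c \cdot H^0_{\fop R_\fop}((Z_e)_\fop) = 0 \quad \mbox{for all } e \, .
\end{equation}
If $M \subseteq L^*_N$, then $cZ_e=0$ for all $e$, and (\ref{killed}) holds at every prime.

Suppose conversely that (\ref{killed}) holds at every prime. We claim that the set
$S=\bigcup_e \Supp(cZ_e)$ is empty, which implies $M \subseteq L^*_N$. Otherwise let $\fop \in S$ be a prime of least
height. For every $e$ the $R_\fop$-module $(cZ_e)_\fop$ is then supported at most at the maximal ideal, so it is
contained in $H^0_{\fop R_\fop}((Z_e)_\fop)$. By (\ref{killed}) we get $c^2(Z_e)_\fop=0$ for all $e$.
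Hence $M_\fop$ lies in the tight closure of $L_\fop$ in $N_\fop$. Since $c$ is a test element of $R_\fop$,
it follows that $c(Z_e)_\fop=0$ for all $e$. This contradicts $\fop \in S$.
\end{proof}

For two ideals with the same saturation the criterion takes the familiar form of an equality of two
multiplicities.

\begin{corollary}
Let $R$ be an $F$-finite reduced equidimensional local ring of dimension $d$. Let $I \subseteq J$ be
ideals, not necessarily $\fom$-primary, such that $J/I$ has finite length. Then
$$ e_\tau(R/I) = e_\tau(R/J) + \lim_{e \ra \infty} \length(J^{[q]}/I^{[q]})/q^d \, .$$
If $e_\tau(R/I)$ is finite, then $J \subseteq I^*$ if and only if $e_\tau(R/I)=e_\tau(R/J)$.
\end{corollary}

\begin{proof}
Here $Z(X)=JX/IX$ has finite length for every finitely generated module $X$. So the sequence
$$ 0 \lra Z(X) \lra H^0_\fom(X/IX) \lra H^0_\fom(X/JX) \lra 0 $$
is exact, and $e_\tau(R/I)=e_\tau(R/J)+\mult(Z)$ by Proposition \ref{properties}(i).
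The module $Z(R_e)$ is a quotient of $(J/I) \otimes_R R_e$. By Proposition \ref{properties}(ii) the number $\mult(Z)$ is
therefore the limit in the statement. Let $c \in \tau$ be a conductor. By Proposition
\ref{conductorlimit}(ii) we have $\mult(Z)=0$ if and only if $cJ^{[q]} \subseteq I^{[q]}$ for all $q$.
Since $c$ is a test element, this is equivalent to $J \subseteq I^*$.
\end{proof}

\end{document}
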